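\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Uniform asymptotic expansions for Lommel functions\\ with unrestricted complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using Mellin--Barnes integrals, uniform asymptotic expansions are proved for the Lommel functions $s_{\mu,\nu}(x)$ and $S_{\mu,\nu}(x)$ as $|\mu|+|\nu|+|x|\to\infty$, with no restriction on the phases or relative sizes of the three variables. The existing turning point expansions require $\nu$ to be real and $\mu$ bounded. Away from the cone $(\mu+1)^2+x^2=\nu^2$ an explicit rule, based on the real zeros of a quartic, selects a Lommel function that has an expansion in rational functions. Near the cone the approximants are error functions, incomplete Scorer functions and incomplete gamma functions. Together the four expansions cover all large values of $(\mu,\nu,x)$. They also apply to the Anger--Weber and Struve functions.
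\end{abstract}

\section{Introduction}\label{sec1}

The Lommel functions $s_{\mu,\nu}(x)$ and $S_{\mu,\nu}(x)$ are the standard particular solutions of
\begin{equation}\label{ode}
\frac{d^2y}{dx^2}+\frac1x\frac{dy}{dx}+\left(1-\frac{\nu^2}{x^2}\right)y=x^{\mu-1}.
\end{equation}
The Struve, Anger and Weber functions, and indefinite integrals of a power times a Bessel function, can be expressed through them \cite[Chap.~10]{Watson}. We determine their asymptotic behaviour when $|\mu|+|\nu|+|x|$ is large and all three variables are complex.

The closest earlier work is that of Dunster \cite{D}. From his theory of inhomogeneous equations with a turning point \cite{D2} he obtained expansions of $S_{\mu,\nu}(\nu z)$, and of three companion functions that he introduced, in terms of Scorer functions. These hold for large positive $\nu$ and bounded $\mu$, uniformly in an unbounded complex domain containing $z=1$. Approximations by Scorer functions for $\mu=0$ were given earlier by Aleksandrova \cite{Al}.

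Other known results concern large argument or special parameters. Nemes \cite{N1,N2} gave error bounds and exponentially improved forms of the large $x$ expansion of $S_{\mu,\nu}(x)$, which is intended for $\mu\pm\nu=o(|x|)$. Olver \cite[Chap.~9, Sect.~12]{Olver} and Nemes \cite{N3} treated Anger--Weber functions whose order and argument have the same phase. Paris \cite{Paris} studied the Struve case $\mu=\nu$ for complex $\nu/x$, and located numerically the curves on which the expansion changes form. We know of no uniform treatment in which $\mu$ and $\nu$ are independent and both large.

Here we remove the conditions of \cite{D} that $\mu$ be bounded, that $\nu$ be real, and that $\nu$ be large. Once $\mu$ is large the forcing term in (\ref{ode}) varies as rapidly as the Bessel functions do. The elementary expansion then breaks down on the \emph{resonance cone}
\begin{equation}\label{cone}
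(\mu+1)^2+x^2=\nu^2,
\end{equation}
which is close to the turning points $x=\pm\nu$ only if $\mu/\nu$ is small. There are four cases.
\begin{center}
\begin{tabular}{lll}
Position of $(\mu,\nu,x)$ & Approximants & \\ \hline
away from the cone & rational functions & Theorem \ref{thm:el}\\
near a generic point of the cone & error functions & Theorem \ref{thm:erf}\\
near the cone, $\mu/\nu$ small & incomplete Scorer functions & Theorem \ref{thm:Sc}\\
near the cone, $x/\nu$ small & incomplete gamma functions & Theorem \ref{thm:gam}
\end{tabular}
\end{center}
Our main result, Theorem \ref{thm:all}, is that these cover the whole range. In every case the error after $N$ terms is $\cO\{|x^{\mu+1}|(|\mu|+|\nu|+|x|)^{-N-2}\}$. We do not compute the implied constants or the widths of the three transition regions.

The main difficulty is to decide, for arbitrary complex parameters, which solution of (\ref{ode}) is free of large Bessel function terms. We use the recurrence in $\mu$ to reach a least term of the associated series, and then estimate the remainder on explicit polygonal paths in the Mellin--Barnes plane. The local analysis near the cone adapts methods of Chester, Friedman and Ursell \cite{CFU}, Bleistein \cite{Bl} and Dunster \cite{D,D2}.

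The paper is organised as follows. Section \ref{sec2} contains definitions, connection formulas and the construction of the paths. The selection rule and the elementary expansions are given in Section \ref{sec3}, and the expansions near the cone in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} deals with Anger--Weber and Struve functions.

\section{Lommel functions: Definitions and integral representations}\label{sec2}

Throughout, $x$ lies on the Riemann surface of the logarithm, and $C$ and $c$ denote large and small positive constants that may change from line to line. Put
\begin{equation}
a=\tfrac12(\mu+\nu+1),\quad b=\tfrac12(\mu-\nu+1),\quad w=-\tfrac14x^2,\quad \Lambda=|a|+|b|+|w|^{1/2}.
\end{equation}
We always take $\Lambda$ large, so that it is comparable with $|\mu|+|\nu|+|x|$. With $y=\frac14x^{\mu+1}U$ and $D=w\,d/dw$, equation (\ref{ode}) becomes
\begin{equation}\label{odeU}
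(D+a)(D+b)U-wU=1,
\end{equation}
and (\ref{cone}) becomes $w=ab$. The definitions \cite[Sect.~11.9]{DLMF} read
\begin{align}
s_{\mu,\nu}(x)&=\tfrac14x^{\mu+1}\sum_{k=0}^\infty\frac{w^k}{(a)_{k+1}(b)_{k+1}},\label{s}\\
S_{\mu,\nu}(x)&=s_{\mu,\nu}(x)+\frac{2^{\mu-1}\Gamma(a)\Gamma(b)}{\sin(\pi\nu)}\{\sin(\pi b)J_{-\nu}(x)-\sin(\pi a)J_\nu(x)\}.\label{S}
\end{align}
Both functions are even in $\nu$, and $S_{\mu,\nu}(x)$ extends to an entire function of $(\mu,\nu)$. With $\Omega=\pi2^{\mu-1}\Gamma(a)/\Gamma(1-b)$, two of the functions of \cite[Sect.~2]{D} are
\begin{align}
S^{(1)}_{\mu,\nu}(x)&=S_{\mu,\nu}(x)-i\Omega H^{(1)}_\nu(x)=s_{\mu,\nu}(x)-2^{\mu-1}e^{\pi ib}\Gamma(a)\Gamma(b)J_\nu(x),\label{S1}\\
S^{(2)}_{\mu,\nu}(x)&=S_{\mu,\nu}(x)+i\Omega H^{(2)}_\nu(x)=e^{-(\mu+1)\pi i}S^{(1)}_{\mu,\nu}(xe^{\pi i}).\label{S2}
\end{align}
Let $U_j(a,b,x)$, $j=0,1,2$, be $4x^{-\mu-1}$ times $s_{\mu,\nu}(x)$, $S^{(1)}_{\mu,\nu}(x)$ and $S_{\mu,\nu}(x)$ respectively. Then $U_1/\Gamma(a)$ and $U_2$ are entire in $(a,b)$. All the functions $U_j(a,b,xe^{k\pi i})$, $k\in\mathbb Z$, solve the same equation (\ref{odeU}). Since $U_0$ depends on $x$ only through $w$, (\ref{S}) and (\ref{S1}) give the difference of any two of them in terms of Bessel functions, limits being taken where necessary. \emph{It is therefore enough to approximate one of them at each point $(a,b,w)$.}

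These formulas also show that $abU_j(a,b,x)-wU_j(a+1,b+1,x)=1$. Hence for $K\in\mathbb Z$
\begin{equation}\label{rec}
U_j(a,b,x)=\frac1w\sum_{k=1}^KP_k+P_KU_j(a+K,b+K,x),\qquad P_k=\frac{w^k}{(a)_k(b)_k},
\end{equation}
where $(a)_k=\Gamma(a+k)/\Gamma(a)$, and $\sum_{k=1}^K$ means $-\sum_{k=K+1}^0$ if $K<0$.

Call the parameters \emph{separated} if $a$, $b$ and $\nu=a-b$ are at distance at least $c_0$ from the integers. We fix $c_0>0$ so small that for any $(a,b)$ there is a circle $|t|=t_0\le1$ on which $(a+t,b-t)$ is separated. This is possible because only a bounded number of points in $|t|\le2$ have to be avoided.

For separated parameters and $j=1,2$, summation of residues gives
\begin{equation}\label{MB}
U_j=\frac i2\int_{\infty e^{-\pi i/4}}^{\infty e^{\pi i/4}}\frac{f_j(s)}{\sin(\pi s)}\,ds,
\end{equation}
where the negative integers lie to the left of the path, all other poles lie to its right, and
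\[
f_1(s)=-\frac{\Gamma(a)\Gamma(-b-s)}{\Gamma(a+s+1)\Gamma(1-b)}e^{-\pi is}\left(\frac x2\right)^{2s},\qquad
f_2(s)=\frac{\Gamma(-a-s)\Gamma(-b-s)}{\Gamma(1-a)\Gamma(1-b)}\left(\frac x2\right)^{2s}
\]
(for $j=2$ compare \cite[Sect.~10.75]{Watson}). By continuity (\ref{MB}) holds whenever the poles can be divided in this way.

Let $h(u)=\Re(u\ln u-u)$ with the principal logarithm. This function is continuous on $\mathbb C$, and on bounded sets its modulus of continuity is $\cO(t\ln(1/t))$ as $t\to0$. Stirling's formula and the reflection formula give
\[
|1/\Gamma(u)|\le C(1+|u|)^{1/2}e^{-h(u)},\qquad |\Gamma(u)|\le C\{1+1/\operatorname{dist}(u,-\mathbb N_0)\}e^{h(u)}.
\]
So if $s$ stays away from the poles, and for $j=1$ the parameter $a$ stays away from $-\mathbb N_0$, the integrand of (\ref{MB}) is $\cO\{(\Lambda+|s|)^Ce^{H_j(s)}\}$, where
\begin{align*}
H_1(s)&=h(a)-h(a+s)+h(-b-s)-h(-b)+\Re\{2s\ln(x/2)-\pi is\}-\pi|\Im s|,\\
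H_2(s)&=h(-a-s)-h(-a)+h(-b-s)-h(-b)+\Re\{2s\ln(x/2)\}-\pi|\Im s|.
\end{align*}
Both are positively homogeneous of degree one in $(s,a,b,x)$.

\subsection{Paths of descent}

Let $0<|A|,|B|\le2\Lambda$ and $j\in\{1,2\}$. Cut the $s$ plane along the horizontal ray running to the right from $-B$. Cut it also along the horizontal ray from $-A$ that runs to the left if $j=1$, and to the right if $j=2$. Assuming that the origin is on neither cut, define
\begin{equation}
R(s)=\left(1+\frac sA\right)\left(1+\frac sB\right),\qquad \Phi(s)=\int_0^s\ln R(t)\,dt\quad(\ln R(0)=0).
\end{equation}
When $(a,b)=(A,B)$ and $|w|=|AB|$, the exponent $H_j$ reduces to
\begin{equation}\label{H}
H(s)=-\Re\Phi(s)-\vartheta\,\Im s-\pi|\Im s|,
\end{equation}
where, with principal phases of $\pm A$ and $-B$,
\begin{equation}\label{theta}
\vartheta=\begin{cases}2\arg x-\pi-\arg A-\arg(-B)&(j=1),\\ 2\arg x-\arg(-A)-\arg(-B)&(j=2).\end{cases}
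\end{equation}
In both cases $w=-ABe^{i\vartheta}$.

Let $M$ be a large absolute constant. A path $L$ is \emph{admissible} if it has the following properties.
\begin{itemize}
\item It consists of a lower half $L_-$ and an upper half $L_+$ meeting at $0$. Each is a polygon with at most three sides, and the side at $0$ has length at least $\min(|A|,|B|)$.
\item $\Im s$ is strictly increasing along $L$. Each cut lies on the side of $L$ towards which it runs, except that its end point may lie on $L$.
\item On reaching $|s|=M\Lambda$, $L_\pm$ continues as a ray in the direction $e^{\pm\pi i/4}$.
\end{itemize}
On the final rays of the paths used below $|s|\ge M\Lambda/2$. Thus $\ln|R|$ is large there while $|\arg R|\le4\pi$, and we may suppose that $d\Re\Phi/|ds|\ge2$. An admissible path is a \emph{descent path} if $\Re\Phi$ is nondecreasing as $s$ moves away from $0$ along each half. On such a path $H\le0$ whenever $|\vartheta|\le\pi$.

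\begin{lemma}\label{lem:path}
Suppose that $\Re A\ge\Re B$ and $\Re(1/A+1/B)\le0$. A descent path exists for $j=1$ if $\Re A>0$ and $\Re(A+B)\ge0$. One exists for $j=2$ if $\Re(A+B)\le0$ and $A\notin(0,\infty)$.
\end{lemma}

\begin{proof}
Note that $\Re B\le0$, with strict inequality if $\Re A>0$. We describe the paths inside $|s|\le M\Lambda$.

\emph{Case 1: $j=2$ and $\Re A\le0$.} Take the imaginary axis. Both $\arg(-A-iy)$ and $\arg(-B-iy)$ are nonincreasing in $y$. Hence $\frac d{dy}\Re\Phi(iy)=-\arg R(iy)$ is nonnegative for $y>0$ and nonpositive for $y<0$.

In the remaining cases write $A=|A|e^{i\alpha}$ and $-B=|B|e^{i\beta}$ with $|\alpha|,|\beta|<\pi/2$. We shall arrange, by conjugation if necessary, that $\alpha+\beta\ge0$, that is, $\Im(AB)\le0$. Then for $y\ge0$
\begin{equation}\label{ImR}
\Im R(iy)=y\,\Re(1/A+1/B)-y^2\,\Im\{1/(AB)\}\le0 .
\end{equation}
As $R(iy)\ne0$, its phase stays in $[-\pi,0]$, and we take $L_+$ along the positive imaginary axis. It remains to find $L_-$.

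\emph{Case 2: $j=1$.} Assume $\alpha+\beta\ge0$, and let $L_-$ be the ray $s=gu$, $u\ge0$, where $g=|AB|^{1/2}e^{i(\alpha+\beta-\pi)/2}$. Since $-\pi/2\le\arg g<\min(0,\beta)$, the cuts are correctly placed. We have $g^2=AB$, so $R(gu)=1+2\xi u+u^2$ with $\xi=(A+B)/(2g)$. Put $E(u)=\frac d{du}\Re\Phi(gu)=\Re\{g\ln R(gu)\}$. Writing $\overline{R}=1-u^2+2u(\bar\xi+u)$ we find
\begin{equation}\label{Eprime}
\tfrac12|R|^2E'(u)=(1-u^2)\left\{\tfrac12\Re(A+B)+u\,\Re g\right\}+2u|\xi+u|^2\,\Re g .
\end{equation}
Since $E(0)=0$, it follows that $E\ge0$ on $[0,1]$. For $u>1$ the identity $R(gu)=u^2R(g/u)$ gives $E(u)=2\Re(g)\ln u+E(1/u)\ge0$.

\emph{Case 3: $j=2$ and $\Re A>0$.} Here $\alpha\neq0$, and we may assume $\alpha>0$. The hypotheses say that $\cos\alpha/|A|\le\cos\beta/|B|$ and $|A|\cos\alpha\le|B|\cos\beta$. Multiplying them gives $\alpha\ge|\beta|$, so that $\alpha+\beta\ge0$. Let $L_-$ run straight to $-A$ and then vertically downwards. The cuts are again correctly placed.

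On the first side put $s=-Au$ and $P=Au-B$, so that $\Re P\ge(1+u)\Re A$. The identity
\[
|P|^2(\Re A)^2-\Re(P)\,\Re(A^2\bar P)=\{\Im(A\bar P)\}^2
\]
shows that $\Re(A^2/P)\le(\Re A)^2/\Re P$. Therefore
\begin{equation}\label{focus}
\frac{d^2}{du^2}\Re\Phi(-Au)=\frac{\Re A}{1-u}-\Re\frac{A^2}P\ge\frac{\Re A}{1-u}-\frac{\Re A}{1+u}>0\qquad(0<u<1),
\end{equation}
and $\Phi'(0)=0$. On the second side $s=-A-iy$, and
\[
\frac d{dy}\Re\Phi=\arg R=\tfrac32\pi-\alpha+\arg(A-B+iy)-\beta\ge\pi-\alpha-\beta>0.\qedhere
\]
\end{proof}

These paths may pass through poles of the integrand, or run close to a row of them. The next lemma shows that little is lost by this.

\begin{lemma}\label{lem:bound}
Let $L$ be a descent path for $(j,A,B)$. Let $|x_0|^2=4|AB|$, and define $H$ and $\vartheta$ at $x=x_0$, with $|\vartheta|\le\pi$. Suppose that $1\le d\le\Lambda$, $|a-A|\le d$, $|b-B|\le d$ and $|\varepsilon|\le1$. If $j=1$ suppose also that $\operatorname{dist}(a,-\mathbb N_0)\ge|A|/2$. Then
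\begin{equation}\label{apriori}
|U_j(a,b,x_0e^{\varepsilon/2})|\le\left(\frac{C\Lambda^3}{d\,|AB|}\right)^{Cd}\exp\max_{s\in L}\{H(s)+|\varepsilon s|\}.
\end{equation}
\end{lemma}

\begin{proof}
First let the parameters be separated. Then the poles in (\ref{MB}) are at least $c_0$ apart. By the position of the cuts, any pole on the wrong side of $L$ is within distance $d$ of $L$, and has modulus $\cO(\Lambda)$. Indent $L$ by arcs of radius $c_0/3$ about the poles, and add a circle of this radius about each pole left on the wrong side. We may use this contour in (\ref{MB}). It lies within distance $d+1$ of $L$, and it has length $\cO(\Lambda)$ apart from two rays in $|s|\ge C\Lambda$, along which $H_j$ decreases at a rate at least $1$.

For $|s|\le C\Lambda$, homogeneity and the modulus of continuity of $h$ show that moving $s$, $a$ and $b$ by $\cO(d)$ changes $H_j$ by at most $Cd\ln\{C\Lambda^3/(d|AB|)\}$. Replacing $x_0$ by $x_0e^{\varepsilon/2}$ adds $\Re(\varepsilon s)$. This gives (\ref{apriori}), whose first factor absorbs any fixed power of $\Lambda$.

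In general apply the maximum principle, on a circle where $(a+t,b-t)$ is separated, to the entire function $U_2(a+t,b-t,x)$ or $U_1(a+t,b-t,x)/\Gamma(a+t)$ of $t$. For $j=1$ this costs a factor $|\Gamma(a)/\Gamma(a+t)|\le\Lambda^C(1+1/|A|)$, which is also absorbed.
\end{proof}

\section{Elementary expansions for Lommel functions}\label{sec3}

In this section $\Re\nu\ge0$, which is no loss of generality. Consider the real quartic
\[
Q(s)=|(a+s)(b+s)|^2-|w|^2\qquad(s\in\mathbb R).
\]
Call $\sigma\in\mathbb R$ a \emph{stopping point} if $Q(\sigma)=0$, $Q'(\sigma)\le0$, and $sQ(s)\ge0$ for $s$ between $0$ and $\sigma$. Call $\sigma=+\infty$ a stopping point if $Q\ge0$ on $[0,\infty)$. One always exists. If $Q(0)>0$ take the least positive zero of $Q$, or $+\infty$ if there is none. If $Q(0)<0$ take the greatest negative zero. If $Q(0)=0$ then both of these choices work when $Q'(0)>0$, and $\sigma=0$ works otherwise.

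\medskip\noindent\textbf{Selection rule.} If $\sigma=+\infty$ select $U_0$. Otherwise put $A=a+\sigma$ and $B=b+\sigma$. Select $U_1$ if $\Re(A+B)>0$ or $A=-B>0$, and select $U_2$ in all other cases. Finally, replace $x$ by $xe^{k\pi i}$, with $k\in\mathbb Z$ chosen so that $|\vartheta|\le\pi$ in (\ref{theta}).
\medskip

For finite $\sigma$ we have $|\sigma|\le\Lambda$, $|AB|=|w|$ and $Q'(\sigma)=2|w|^2\Re(1/A+1/B)$. If $A>0$ and $\Re(A+B)\le0$, then $Q'(\sigma)\le0$ forces $B=-A$. So Lemma \ref{lem:path} supplies a descent path for the selected $j$.

For example, let $\mu$ be real and $\nu\ge0$. The rule gives $s_{\mu,\nu}(x)$ if $\mu+1\ge(\nu^2+|x|^2)^{1/2}$. It gives $S^{(1)}_{\mu,\nu}(x)$ with $0\le\arg x\le\pi$ if $|x|<\nu$ and $-(\nu^2-|x|^2)^{1/2}\le\mu+1\le(\nu^2+|x|^2)^{1/2}$. Otherwise it gives $S_{\mu,\nu}(x)$ with $|\arg x|\le\pi/2$.

Write (\ref{odeU}) as $U=G_0+TU$, and define rational functions $G_n$, by
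\begin{equation}\label{G}
G_0=\frac1{ab-w},\qquad T=\frac1{w-ab}D(D+a+b),\qquad G_{n+1}=TG_n .
\end{equation}
Thus $G_1=-(a+b)w(ab-w)^{-3}-w(ab+w)(ab-w)^{-4}$.

\begin{theorem}\label{thm:el}
Let $0<\delta<1$. There are constants $C$ and $\Lambda_0$, depending only on $\delta$, such that if $\Re\nu\ge0$, $\Lambda\ge\Lambda_0$ and
\begin{equation}\label{nonres}
|ab-w|\ge\delta\Lambda^2,
\end{equation}
then every selected solution $U$ satisfies
\begin{equation}\label{elem}
\left|U-\sum_{n=0}^{N-1}G_n\right|\le\frac C{\Lambda^2}\left(\frac{CN}\Lambda\right)^N\qquad(1\le N\le\Lambda).
\end{equation}
\end{theorem}

Taking $N$ to be a small multiple of $\Lambda$ makes the error $\cO(e^{-c\Lambda})$. We first show that a rather weak bound implies (\ref{elem}). Let $\|U\|_\rho$ be the supremum of $|U(we^\varepsilon)|$ over $|\varepsilon|\le\rho$, with $a$ and $b$ fixed.

\begin{lemma}\label{lem:soft}
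There is $c_1=c_1(\delta)>0$ with the following property. If (\ref{nonres}) holds, $0<\rho\le\delta/4$, and a solution of (\ref{odeU}) satisfies $\|U\|_\rho\le e^{c_1\rho\Lambda}$, then (\ref{elem}) holds with constants depending only on $\delta$ and $\rho$.
\end{lemma}

\begin{proof}
We have $D=d/d\varepsilon$, and $|ab-we^\varepsilon|\ge\delta\Lambda^2/2$ for $|\varepsilon|\le\rho$. For $0<l\le r\le\rho$ Cauchy's inequalities give
\begin{equation}\label{T}
\|Tg\|_{r-l}\le\frac2\delta\left\{\frac1{\Lambda l}+\frac2{(\Lambda l)^2}\right\}\|g\|_r .
\end{equation}
Choose $l=k_0/\Lambda$, with $k_0=k_0(\delta)$ so large that the factor on the right is at most $1/e$. Iterating $U=G_0+TU$ we get
\[
\|U\|_{\rho/2}\le2\|G_0\|_\rho+e^{1-\rho\Lambda/(2k_0)}\|U\|_\rho ,
\]
which is $\cO(\Lambda^{-2})$ if $c_1=1/(4k_0)$. The remainder in (\ref{elem}) equals $T^NU$. To bound it apply (\ref{T}) $N$ times with $l=\rho/(2N)$.
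\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:el}]
Fix $\kappa=\min(c_1/3,\delta/20)$. By Lemma \ref{lem:soft} it is enough to show that
\begin{equation}\label{goal}
\|U\|_\rho\le\Lambda^Ce^{2\kappa\rho\Lambda}
\end{equation}
for some small $\rho=\rho(\delta)$. We use (\ref{rec}) with $K=\lceil\sigma\rceil$, omitting the last term if $\sigma=+\infty$.

For $k$ between $0$ and $K$, $P_k$ is a product of $|k|$ factors $\{w/((a+n)(b+n))\}^{\pm1}$. Each has modulus at most $1$, by the definition of $\sigma$. Since $Q$ is monic, $|Q|\ge(\kappa\Lambda/16)^4\ge c|w|^2$ outside four intervals of length $\kappa\Lambda/8$. Hence all but at most $\kappa\Lambda/2+4$ of the factors have modulus at most $1-c$, and so
\begin{equation}\label{Pk}
|P_k|\le1,\qquad\text{and}\qquad |P_k|\le e^{-c|k|}\quad\text{if }|k|\ge\kappa\Lambda .
\end{equation}
These bounds persist if a bounded number of factors are left out. If $|w|<1$, then $|a|,|b|\ge\delta\Lambda/2$ by (\ref{nonres}), so $K\ge\kappa\Lambda$ and the factors with $0\le n\le\kappa\Lambda$ have modulus at most $|w|$. Thus the terms $P_k/w$ also obey (\ref{Pk}), and $P_K$ absorbs any fixed power of $1/|w|$.

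Replacing $w$ by $we^\varepsilon$ multiplies $P_k$ by $e^{k\varepsilon}$. For small $\rho$ the sum in (\ref{rec}) is therefore $\cO(\Lambda e^{\kappa\rho\Lambda})$. Now apply Lemma \ref{lem:bound}, with $d=1$, to $U_j(a+K,b+K,\cdot)$. Its extra hypothesis for $j=1$ holds since $\Re A>0$ and $0\le K-\sigma<1$. The last term of (\ref{rec}) is then at most
\begin{equation}\label{last}
\Lambda^C(1+1/|w|)^C|P_K|e^{\rho|K|}\exp\max_{s\in L}\{H(s)+\rho|s|\}.
\end{equation}
The maximum is at most $M\rho\Lambda$. So if $|K|\ge\kappa\Lambda$, then (\ref{last}) is exponentially small for small $\rho$.

Suppose finally that $|K|<\kappa\Lambda$. Then
\[
|AB|\,|1+e^{i\vartheta}|=|AB-w|\ge\delta\Lambda^2/2 .
\]
Hence $|A|,|B|\ge\delta\Lambda/8\geq 2\kappa\Lambda$ and $\pi-|\vartheta|\ge c$. It follows that $H\le-c\Psi$ on $L$, where $\Psi=\Re\Phi+|\Im s|$ is nondecreasing along each half.

We claim that $\Psi\ge c\Lambda$ at the points $|s|=\kappa\Lambda$ of the two sides at $0$. If not, scale by $\Lambda$ and pass to a convergent sequence of counterexamples. In the limit the side is horizontal, and by monotonicity $\Re\Phi=0$ on a segment of it. Then $|R|^2=1$ on a real interval, which is impossible for a quartic.

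By the claim, if $\rho$ is small then $H+\rho|s|\le0$ beyond these two points. The maximum in (\ref{last}) is thus at most $\kappa\rho\Lambda$, and (\ref{goal}) follows.
\end{proof}

\section{Error function and Scorer function expansions}\label{sec4}

Fix a point $(a_0,b_0,x_0)$, called the \emph{centre}, at which $\Lambda=1$, $\Re a_0\ge\Re b_0$ and $w_0=a_0b_0\ne0$. Let $(a,b,x)=\lambda(a',b',x')$, where $\lambda\to+\infty$ and the scaled parameters $(a',b',x')$ lie within a small distance $\rho$ of the centre. A solution $U_j(a,b,xe^{k\pi i})$ is specified at the centre, and the same $j$ and $k$ are used throughout this neighbourhood. By a \emph{regular expansion} we mean a uniform asymptotic expansion in descending powers of $\lambda$ whose coefficients are analytic in the scaled parameters.

For small fixed $r$ and $|s|\le2r\lambda$ put
\[
f(s)=\frac{g_a(s)g_b(s)}{ab}\left(\frac w{ab}\right)^s,\qquad \phi(s)=\int_0^s\ln\frac w{(a+t)(b+t)}\,dt,
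\]
with principal branches. Here $g_a(s)$ is $a^s\Gamma(a+1)/\Gamma(a+s+1)$ if $a_0\notin(-\infty,0)$, or $(-a)^s\Gamma(-a-s)/\Gamma(-a)$ if $a_0\notin(0,\infty)$, and similarly for $g_b$. When both choices are allowed their ratio is $1+\cO(e^{-c\lambda})$ by the reflection formula, with $c$ independent of $r$, and either may be used. For integer $k$ we have $f(k)=P_{k+1}/w$. By Stirling's formula $\lambda^2f(s)e^{-\phi(s)}$ has a regular expansion, with coefficients also analytic in $s/\lambda$.

Let $|\mathbf e|=1$. We say that a solution \emph{descends in the direction $\mathbf e$} if one of the following holds at the centre.
\begin{enumerate}
\item[(a)] It is selected by a stopping point $\sigma\ne0$, and $\mathbf e=\operatorname{sign}\sigma$.
\item[(b)] We have $j\in\{1,2\}$ and, with $(A,B)=(a_0,b_0)$, $\vartheta=\mp\pi$. Further, there is an admissible path with $H<0$ on $L\setminus\{0\}$ whose half $L_\pm$ leaves $0$ in the direction $\mathbf e$.
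\end{enumerate}
In either case $\Re\phi(r\mathbf e)<0$ at the centre for all small $r>0$.

\begin{lemma}\label{lem:local}
Let $U$ descend in the direction $\mathbf e$. If first $r$ and then $\rho$ are taken small enough, then
\begin{equation}\label{local}
U=\int_0^{r\lambda\mathbf e}f(s)\,ds+\mathcal R+\cO(e^{-c\lambda}),
\end{equation}
where $\mathcal R=\cO(\lambda^{-2})$ has a regular expansion and does not depend on $U$.
\end{lemma}

\begin{proof}
We take
\[
\mathcal R=\int_{-1/2}^0f(s)\,ds-i\int_0^{r\lambda}\frac{f(-\frac12+iy)-f(-\frac12-iy)}{e^{2\pi y}+1}\,dy .
\]
We have $\phi'=\cO(r+\rho)$. Taylor's theorem therefore expands $\lambda^2f(s)(w/(ab))^{-s}$ in powers of $1/\lambda$, with coefficients polynomial in $s$ and remainder $\cO\{\lambda^{-N}(1+|s|)^{2N}e^{|s|}\}$. So $\mathcal R$ has a regular expansion.

In case (a) use (\ref{rec}) with $K=\lceil\lambda\sigma\rceil$. The argument for (\ref{Pk}) did not use (\ref{nonres}). With $\kappa=r$ it applies on the ray through the centre, and leaving this ray changes each factor by $\cO(\rho)$. Hence $|P_k|\le e^{-c|k|}$ for $k$ between $r\lambda\mathbf e$ and $K$. If $K$ is finite, Lemma \ref{lem:bound} with $d=\rho\lambda+1$ shows that
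\[
U_j(a+K,b+K,x)=\cO\big(e^{C\lambda\rho\ln(1/\rho)}\big).
\]
So up to $\cO(e^{-c\lambda})$, $U$ equals $\sum_{0\le k<r\lambda}f(k)$ or $-\sum_{-r\lambda<k<0}f(k)$. Express the sum as an integral of $f(s)\cot(\pi s)/(2i)$ around a rectangle of height $2r\lambda$ with vertical sides at half-integers, as in the proof of the Abel--Plana formula. On the upper and lower halves subtract the limits $\mp i$ of the cotangent. The subtracted parts and the side $\Re s=-\frac12$ give the terms shown in (\ref{local}), and the other three sides are exponentially small.

In case (b), if $L$ meets the end of a cut, move it slightly away from that cut. This preserves $H<0$. Then $-\frac12+\lambda L$ is a valid path in (\ref{MB}) for small $\rho$, and the part with $|s+\frac12|\ge r\lambda$ contributes $\cO(e^{-c\lambda})$. On the rest, with the corresponding choices of $g_a$ and $g_b$,
\[
\frac{if_j(s)}{2\sin(\pi s)}=\pm\frac{f(s)}{1-e^{\pm2\pi is}} .
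\]
Subtract $\pm f(s)$ on the half $L_\pm$. What remains on both halves is $\cO(|f(s)|e^{-2\pi|\Im s|})$. For small $r$ these two paths can therefore be rotated onto the line $\Re s=-\frac12$ with exponentially small error. This again gives (\ref{local}).
\end{proof}

\begin{remark}\label{rem:strict}
On a descent path with $\vartheta=\mp\pi$ we have $H=-\Re\Phi$ on $L_\pm$, and $H\le-2\pi|\Im s|$ on the other half. By monotonicity and analyticity, (b) holds unless $\Re\Phi$ vanishes identically on an initial segment of $L_\pm$. By (\ref{ImR})--(\ref{focus}) this can happen only on a vertical side, and only if $AB$ is real and $\Re(A+B)=0$. Then $R$ is real on that side. Since $\partial\Re\Phi/\partial\Re s=\ln|R|$, a small rotation of the side about $0$ makes $\Re\Phi$ positive in the following two situations.
\begin{itemize}
\item If $R>1$ on the side away from $0$, rotate it to the right.
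\item If $R$ decreases from $1$ to $0$ at the end of a cut running to the right, rotate it to the left. Beyond that end point $\Re\Phi$ is already strictly increasing.
\end{itemize}
Here we use the fact that $\ln R(s)\sim\mathrm{const}\cdot s^k$ as $s\to0$, with $k=1$ or $2$. Thus $\ln|R|$ keeps its sign in a thin sector about the side, even near the origin.
\end{remark}

At the centre $\phi$ has a zero at $s=0$ of order $m=2$ if $a_0+b_0\ne0$, and of order $m=3$ if $a_0+b_0=0$. By the normal form theorem of \cite{CFU,Lev} there is a change of variable $s\mapsto v$ such that
\begin{equation}\label{normal}
\phi(s)=\psi(v)-\psi(\eta),\qquad \psi(v)=-v^2\quad(m=2),\qquad\psi(v)=Zv-\tfrac13v^3\quad(m=3).
\end{equation}
Here $\eta$ is the image of $s=0$. The quantities $\lambda^{-1/m}v$ and $\lambda^{-2/3}Z$ are analytic in the scaled parameters, and the first is an analytic univalent function of $s/\lambda$ in a fixed disk. At the centre $\eta=Z=0$. For $l$ modulo $m$ we call the sector $|\arg v-2\pi l/m|<\pi/(2m)$ the \emph{valley} $l$. A solution \emph{descends into} this valley if at the centre the image of $r\mathbf e$ lies in it for small $r$.

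\begin{lemma}\label{lem:Bl}
For each $l$ modulo $m$ let $U^{[l]}$ descend into valley $l$. Define $\mathcal C_0,\dots,\mathcal C_{m-2}$ and $\cG$ by the $m$ linear equations
\begin{equation}\label{Bl}
U^{[l]}=\sum_{k=0}^{m-2}\mathcal C_kI_{l,k}+\cG,\qquad I_{l,k}=\int_\eta^{\infty e^{2\pi il/m}}v^ke^{\psi(v)-\psi(\eta)}\,dv .
\end{equation}
For small $\rho$ these functions have regular expansions, and $\cG=\cO(\lambda^{-2})$. The expansion of $\cG$ is obtained from (\ref{Bl}) by replacing $U^{[l]}$ by $\sum G_n$, and each $I_{l,k}$ by its expansion from the end point $\eta$. In particular the singularities at $w=ab$ of the resulting coefficients are removable.
\end{lemma}

\begin{proof}
In this proof we use the scaled versions of $v$, $\eta$ and $Z$, so that the exponent is $\lambda\{\psi(v)-\psi(\eta)\}$. This changes the $\mathcal C_k$ only by powers of $\lambda$. The integral in (\ref{local}) becomes $\lambda^{-1}\int g(v)e^{\lambda\{\psi(v)-\psi(\eta)\}}dv$, where $g$ has a regular expansion. With an error $\cO(e^{-c\lambda})$ we may take its upper limit to be $v_l=r_1e^{2\pi il/m}$, with $r_1$ small and fixed. We then shrink $\rho$, which does not affect $c$.

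Following Bleistein \cite{Bl}, divide $g$ by $\psi'$ with a polynomial remainder of degree at most $m-2$, integrate by parts, and repeat. After $N$ steps we obtain polynomials $\mathcal C_k^N$ and $\cG^N=\cO(\lambda^{-2})$ in $1/\lambda$, with analytic coefficients independent of $l$, such that
\begin{equation}\label{Blerr}
\sum_k(\mathcal C_k-\mathcal C_k^N)I_{l,k}+\cG-\cG^N=\lambda^{-N}\int_\eta^{v_l}g_Ne^{\lambda\{\psi(v)-\psi(\eta)\}}dv+\lambda^{-N}\mathcal R_N+\cO(e^{-c\lambda}).
\end{equation}
Here $g_N$ is analytic and bounded, and $\mathcal R_N$ is bounded and independent of $l$.

By continuity it suffices to prove uniform estimates for generic scaled parameters. So assume that $\eta$ and the $m-1$ saddle points of $\psi$ have distinct values of $\Im\psi$. A path of steepest descent from any of these points lies on an algebraic curve $\Im\psi=\mathrm{const}$, and so has bounded length in $|v|\le r_1$. It leaves this disk near one of the $v_l$. The two such paths from a saddle end in different valleys, and for $m=3$ the two saddles join different pairs of valleys, as for the Airy integral.

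For each saddle $v_*$ subtract the equations (\ref{Blerr}) for the two valleys it joins, and divide by $e^{\lambda\{\psi(v_*)-\psi(\eta)\}}$. This gives a linear system for the $\mathcal C_k-\mathcal C_k^N$, with bounded coefficients and right sides $\cO(\lambda^{-N})$. Its determinant has modulus $(\pi/\lambda)^{1/2}$ if $m=2$. If $m=3$ the modulus is $2\pi/\lambda$, by the Airy Wronskian and because the two critical values of $\psi$ add up to zero. Hence (\ref{Bl}) has a unique solution, and $\mathcal C_k-\mathcal C_k^N=\cO(\lambda^{1-N})$.

Now choose the $l$ reached by steepest descent from $\eta$. All integrals in (\ref{Blerr}) are then bounded, so $\cG-\cG^N=\cO(\lambda^{1-N})$. Since $N$ is arbitrary, the expansions are regular. Finally, this $U^{[l]}$ is bounded in a neighbourhood of the generic point, where $w\neq ab$. By Lemma \ref{lem:soft} it has the expansion $\sum G_n$ there, while the $I_{l,k}$ have their end point expansions. This identifies the coefficients of $\cG$ on a dense set.
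\end{proof}

To state the results let $\Gamma^*(a)=1+\frac1{12a}+\frac1{288a^2}+\cdots$ be Stirling's series. Let $u_k$ be the Debye polynomials \cite[Sect.~10.41(ii)]{DLMF}, and define the formal series
\begin{equation}
\mathcal D(p)=\sum_{k=0}^\infty\frac{u_k(\nu/p)}{\nu^k}=1+\frac{3p^2-5\nu^2}{24p^3}+\cdots .
\end{equation}
\emph{In all expansions for $\cG$ below, terms of the same degree of homogeneity in $(a,b,x)$ are to be collected.} The result is written $\cG\sim\sum_{n\ge0}\cG_n$, where $\cG_n$ has degree $-n-2$.

\subsection{Error function expansions}

Let $a_0+b_0\ne0$. We choose two solutions $U_\pm$ at the centre.
\begin{itemize}
\item If $\Re(1/a_0+1/b_0)>0$, let $U_\pm$ be selected by a stopping point with $\pm\sigma>0$.
\item Otherwise let $U_\pm$ be selected by $\sigma=0$ with $\vartheta=\mp\pi$. There is one exception: if $a_0b_0>0$ and $a_0+b_0=\mp i|a_0+b_0|$, take $U_\pm=U_0$ for that sign.
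\end{itemize}
Let $s_0$ be the root of $(a+s)(b+s)=w$ that vanishes when $w=ab$. Put $p=a+b+2s_0$, so that $p^2=\nu^2-x^2$. Define $\chi^2=\frac12(1/a+1/b)$, with $-\frac34\pi\le\arg\chi<\frac14\pi$ at the centre. Then $\eta$ in (\ref{normal}) is given by
\begin{equation}
\eta^2=\phi(s_0)=2s_0-a\ln(1+s_0/a)-b\ln(1+s_0/b),\qquad \eta\sim-\chi s_0\quad(s_0\to0).
\end{equation}

\begin{theorem}\label{thm:erf}
In a neighbourhood of any centre with $a_0+b_0\ne0$,
\begin{equation}\label{erfc}
U_\pm=\pm\tfrac12(U_+-U_-)\operatorname{erfc}(\pm\eta)+\cG ,
\end{equation}
where $U_+-U_-$ is given in terms of Bessel functions by (\ref{S}) and (\ref{S1}). The function $\cG$ has the regular expansion
\begin{equation}\label{Gerf}
\cG\sim\sum_{n=0}^\infty G_n-\frac{\Gamma^*(a)\Gamma^*(b)\mathcal D(p)}{(2abp)^{1/2}}\sum_{k=0}^\infty\frac{(-1)^k(\frac12)_k}{\eta^{2k+1}},
\end{equation}
in which $(2abp)^{1/2}=2ab\chi$ when $s_0=0$.
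\end{theorem}

\begin{proof}
The two valleys are tangent at $s=0$ to the sectors $|\arg(\pm\chi s)|\le\pi/4$. We check that $U_\pm$ descend into them. If $\Re(1/a_0+1/b_0)>0$, this is case (a). Otherwise the two sectors lie in the closed upper and lower half planes respectively. Then (b) holds by Remark \ref{rem:strict}, unless $a_0b_0$ is real and $\Re(a_0+b_0)=0$.

In that event $j=2$, and by conjugation we may suppose that $\Im(a_0+b_0)>0$. For $y>0$
\[
R(iy)=1-\frac{y(y+|a_0+b_0|)}{a_0b_0},
\]
so one of the rotations in Remark \ref{rem:strict} applies to $L_+$. For $U_-$ there are three possibilities.
\begin{itemize}
\item If $a_0b_0<0$ and $\Re a_0>0$, then $L_-$ comes from Case 3 of Lemma \ref{lem:path} and needs no change.
\item If $a_0b_0<0$ and $\Re a_0=0$, then $R(-iy)=(1-y/|a_0|)(1-y/|b_0|)$, and we rotate $L_-$ to the left.
\item If $a_0b_0>0$, then $a_0$ and $b_0$ are imaginary and $+\infty$ is a stopping point. So $U_0$ descends in the direction $1$. This lies in the required sector because $\arg\chi=-\frac34\pi$.
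\end{itemize}

Lemma \ref{lem:Bl} now gives (\ref{erfc}), with $\mathcal C_0=\pi^{-1/2}e^{-\eta^2}(U_+-U_-)$. By Laplace's method $\frac12\mathcal C_0$ is $(2abp)^{-1/2}$ times a series $1+\cdots$ whose terms are rational in $a,b,s_0$ and do not depend on the centre. To identify it take $a_0>b_0>0$ with $b_0/a_0$ small. Then $U_+-U_-=U_0-U_1$, and (\ref{S1}) with Debye's expansion \cite[Eq.~10.41.3]{DLMF} shows that the series is $\Gamma^*(a)\Gamma^*(b)\mathcal D(p)$. The large argument expansion of $\operatorname{erfc}$ then gives (\ref{Gerf}).
\end{proof}

\subsection{Incomplete Scorer function expansions}

Now put $x=\nu z$ and $\tau=(\mu+1)/\nu$, with $z$ near $1$ and $\tau$ near $0$. Let $\zeta$ be the usual variable for Bessel functions,
\[
\tfrac23\zeta^{3/2}=\ln\frac{1+(1-z^2)^{1/2}}z-(1-z^2)^{1/2},\qquad\zeta\sim2^{1/3}(1-z).
\]
Define $\hat\eta(\tau,z)$, analytic at $(0,1)$ with $\hat\eta\sim-2^{-1/3}\tau$ there, by
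\begin{equation}\label{cubic}
\zeta\hat\eta-\tfrac13\hat\eta^3=\varphi(\tau):=\tau\ln z-\tfrac12\int_0^\tau\ln(1-t^2)\,dt .
\end{equation}
This is the transformation of \cite{CFU} for $\varphi$, whose critical values are $\mp\frac23\zeta^{3/2}$. Since $\phi(s)=\nu\{\varphi(\tau+2s/\nu)-\varphi(\tau)\}$, (\ref{normal}) holds with $Z=\nu^{2/3}\zeta$ and $\eta=\nu^{1/3}\hat\eta$.

Our approximants are the incomplete Scorer functions
\begin{equation}
\Hi_l(Z,\eta)=\frac1\pi\int_\eta^{\infty e^{2\pi il/3}}e^{Zv-v^3/3}\,dv\qquad(l=0,\pm1).
\end{equation}
They are forms of the incomplete Airy functions of \cite{LF}, and $\Hi_0(Z,0)$ is the Scorer function $\Hi(Z)$. Define $\cA$ and $\cB$, which do not depend on $\mu$, by
\begin{equation}\label{AB}
J_\nu(\nu z)=\cA\,\Ai(Z)+\cB\,\Ai'(Z),\qquad -Y_\nu(\nu z)=\cA\,\Bi(Z)+\cB\,\Bi'(Z).
\end{equation}
Finally let $W_0=1/(\eta^2-Z)$ and $W_{k+1}=W_0\,\partial W_k/\partial\eta$.

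\begin{theorem}\label{thm:Sc}
There is $\delta>0$ such that the following holds as $\nu\to\infty$ in $|\arg\nu|\le\pi/2$, uniformly for $|\mu+1|\le\delta|\nu|$ and $|z-1|\le\delta$. We have
\begin{equation}\label{Scorer}
S_{\mu,\nu}(\nu z)=\Omega\left\{\cA\,\Hi_0(Z,\eta)+\cB\,\frac{\partial\Hi_0}{\partial Z}(Z,\eta)\right\}+\tfrac14(\nu z)^{\mu+1}\cG ,
\end{equation}
and the same formula holds for $S^{(1)}_{\mu,\nu}$ and $S^{(2)}_{\mu,\nu}$ with $\Hi_{-1}$ and $\Hi_1$ respectively. The functions $\cA$ and $\cB$ have the expansions
\begin{equation}\label{ABexp}
\cA\sim\left(\frac{4\zeta}{1-z^2}\right)^{1/4}\sum_{k=0}^\infty\frac{A_k(\zeta)}{\nu^{2k+1/3}},\qquad
\cB\sim\left(\frac{4\zeta}{1-z^2}\right)^{1/4}\sum_{k=0}^\infty\frac{B_k(\zeta)}{\nu^{2k+5/3}},
\end{equation}
with Olver's coefficients \cite[Sect.~10.20]{DLMF}. The function $\cG$ has the regular expansion
\begin{equation}\label{GSc}
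\cG\sim\sum_{n=0}^\infty G_n-\frac{2\Gamma^*(a)\Gamma^*(b)}{\nu(1-\tau^2)^{1/2}}\left\{\cA+\cB\left(\eta+\frac\partial{\partial Z}\right)\right\}\sum_{k=0}^\infty W_k ,
\end{equation}
whose first term is
\[
\cG_0=\frac4{\nu^2}\left[\frac1{\tau^2+z^2-1}-\frac{\{4\zeta/(1-z^2)\}^{1/4}}{2(1-\tau^2)^{1/2}(\hat\eta^2-\zeta)}\right].
\]
\end{theorem}

\begin{proof}
By compactness and conjugation it is enough to treat a centre $a_0=-b_0=x_0/2$ with $\theta=\arg x_0\in[0,\pi/2]$. There $v\sim-(2/\nu)^{2/3}s$. So valley $l$ is tangent to the sector of half-angle $\pi/6$ about $\arg s=\pi+\frac23(\theta+\pi l)$. We show that the solutions corresponding to $S$, $S^{(1)}$ and $S^{(2)}$ descend into the valleys $0$, $-1$ and $1$.

If $0<\theta<\pi/2$, they have $(j,\vartheta)=(2,\pi)$, $(1,-\pi)$ and $(1,\pi)$. Lemma \ref{lem:path} applies with both values of $j$, and $a_0b_0$ is not real. So (b) holds, with $\arg\mathbf e=\pi+\theta$, $\pi/2$ and $\theta-\pi/2$ respectively. These lie in the stated sectors.

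If $\theta=0$, then $S$ is selected by $\sigma=-\sqrt2a_0$, and descends in the direction $-1$. For $j=1$ the path is the imaginary axis, on which $R=1+|s|^2/a_0^2$. We rotate both halves to the right.

If $\theta=\pi/2$, then $R=1+s^2/|a_0|^2$. For $S$ rotate the negative imaginary axis to the left. For $j=1$ let $L_+$ be the positive imaginary axis rotated slightly to the left, and let $L_-$ be the ray $\arg s=-\pi/12$. The cuts are correctly placed. On $L_-$ the second derivative of $\Re\Phi$ has the sign of $|a_0|^2\cos(\pi/4)+|s|^2\cos(\pi/12)$, which is positive. So (b) holds, again with the stated valleys.

Lemma \ref{lem:Bl} now applies. We have $\Hi_0-\Hi_{\mp1}=\Bi\pm i\Ai$. Comparing the differences of the equations (\ref{Bl}) with (\ref{S1}), (\ref{S2}) and (\ref{AB}), we see that $\mathcal C_0$ and $\mathcal C_1$ are $\cA$ and $\cB$ multiplied by
\[
\frac{4\Omega e^{\nu\varphi(\tau)}}{\pi(\nu z)^{\mu+1}}\sim\frac{2\Gamma^*(a)\Gamma^*(b)}{\nu(1-\tau^2)^{1/2}} .
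\]
This proves (\ref{Scorer}), and shows that $\cA$ and $\cB$ have regular expansions. As series in $\nu$ these do not depend on $\theta$, since the integrations by parts do not. They therefore agree with the known series (\ref{ABexp}) for $\nu>0$. The end point expansion of $I_{l,0}$ is $\sum W_k$, and $I_{l,1}=(\eta+\partial/\partial Z)I_{l,0}$. This gives (\ref{GSc}).
\end{proof}

\begin{remark}
If $\mu$ is bounded then $\eta=\cO(\nu^{-2/3})$. The difference $\Hi(Z)-\Hi_0(Z,\eta)$ is then $\nu^{-2/3}$ times a convergent series in $1/\nu$, and its contribution can be merged with $\cG$. In this way (\ref{Scorer}) reduces to the form found in \cite{D} for $\nu>0$. The lower limit $\eta$ becomes of order one when $\mu$ is of order $\nu^{2/3}$. In \cite{D} the Scorer form is also retained away from $z=1$. There we use Theorem \ref{thm:el} and the connection formulas instead.
\end{remark}

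\section{Incomplete gamma function expansions}\label{sec5}

It remains to consider the points of the cone where $ab=w=0$. In this section $\nu$ may have any phase. Since changing its sign interchanges $a$ and $b$, we may suppose that $b/\nu$ and $x/\nu$ are small.

Let $q$ be the root of $q(q+\nu)=w$ that vanishes with $w$. As before $s_0=q-b$ and $p=\nu+2q$. We define $X$ by
\begin{equation}\label{X}
X-q-b\ln(X/q)=s_0-a\ln(1+s_0/a),
\end{equation}
a transformation of the kind used by Temme \cite{Temme}. To specify the solution put $X=qe^{s_0Y}$. Then (\ref{X}) reads
\[
Y+q\,\frac{e^{s_0Y}-1-s_0Y}{s_0^2}=\frac{s_0-a\ln(1+s_0/a)}{s_0^2}.
\]
By the implicit function theorem, $\nu Y$ is an analytic function of $b/\nu$ and $w/\nu^2$ near the origin, where it equals $\frac12$. Hence $\nu X/w$ is analytic and close to $1$. In particular $X$ is univalent in $w$, and $X=b$ only when $w=ab$. Let $V_0=1/(X-b)$ and $V_{k+1}=XV_0\,\partial V_k/\partial X$.

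\begin{theorem}\label{thm:gam}
There is $\delta>0$ such that the following holds as $\nu\to\infty$, uniformly for $|b|\le\delta|\nu|$, $0<|x|\le\delta|\nu|$ and $|\arg x|\le2\pi$.

{\rm(i)} If $|\arg\nu|\le\frac35\pi$, and $\arg X$ is taken near $2\arg x-\pi-\arg\nu$, then
\begin{align}
S^{(1)}_{\mu,\nu}(x)&=-2^{\mu-1}e^{\pi ib}\Gamma(a)\Gamma(b,X)J_\nu(x)+\tfrac14x^{\mu+1}\cG,\label{g1}\\
s_{\mu,\nu}(x)&=2^{\mu-1}e^{\pi ib}\Gamma(a)\gamma(b,X)J_\nu(x)+\tfrac14x^{\mu+1}\cG\qquad(b\notin-\mathbb N_0).\label{g0}
\end{align}

{\rm(ii)} If $|\arg(-\nu)|\le\frac25\pi$, and $\arg X$ is taken near $2\arg x-\arg(-\nu)$, then
\begin{equation}\label{g2}
S_{\mu,\nu}(x)=-\frac{2^{\mu-1}\pi}{\Gamma(1-a)}\Gamma(b,X)Y_{-\nu}(x)+\tfrac14x^{\mu+1}\cG .
\end{equation}

In both cases $\cG$ has the regular expansion
\begin{equation}\label{Ggam}
\cG\sim\sum_{n=0}^\infty G_n+\frac{\Gamma^*(a)\mathcal D(p)}{(ap)^{1/2}}\sum_{k=0}^\infty V_k ,
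\end{equation}
where $(ap)^{1/2}/\nu$ is close to $1$.
\end{theorem}

\begin{proof}
We take (\ref{g1}) or (\ref{g2}) as the definition of $\cG$. Then (\ref{g0}) follows from (\ref{S1}), and $\cG$ is analytic in $(a,b)$. The estimates below hold in slightly larger sectors. By the maximum principle, used as in Lemma \ref{lem:bound}, it is enough to prove them for separated parameters.

\emph{Step 1: the Bessel factor.} Let $F=\sum_kw^k/\{k!(\nu+1)_k\}$, so that $J_\nu(x)=(x/2)^\nu F/\Gamma(\nu+1)$. We need Debye's expansion
\begin{equation}\label{Deb}
F\sim(\nu/p)^{1/2}e^{2q}(1+q/\nu)^{-\nu}\Gamma^*(\nu)\mathcal D(p)\qquad(|w|\le c|\nu|^2)
\end{equation}
for every phase of $\nu$. Separation and the inequality $n!\ge|\nu|^ne^{-|\nu|}$ give $|(\nu+1)_k|\ge e^{-C|\nu|}(|\nu|/2)^k$. So $F=\cO(e^{C|\nu|})$ for $|w|\le|\nu|^2/16$.

The function $g=DF/F$ satisfies $Dg+g^2+\nu g=w$. Let $\tilde g$ be its Taylor polynomial of degree $n_0=\lfloor|\nu|/2\rfloor$. Since $|k+\nu|\ge|\nu|/2$ for $k\le n_0$, this polynomial is majorised by the small root $y$ of $\frac12|\nu|y=w+y^2$. Thus $|\tilde g|\le4|w/\nu|$ in the same disk. The functions
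\[
F-\exp\int_0^w\tilde g(t)\frac{dt}t\qquad\text{and}\qquad D\tilde g+\tilde g^2+\nu\tilde g-w
\]
are $\cO(e^{C|\nu|})$ there, and vanish to order $n_0$ at $0$. By Schwarz's lemma both are $\cO(|w|e^{-|\nu|})$ in a smaller disk $|w|\le c|\nu|^2$. In particular
\[
(\tilde g-q)(\tilde g+q+\nu)=-D\tilde g+\cO(|w|e^{-|\nu|}).
\]
Iteration with Cauchy's inequalities gives a uniform expansion $\tilde g\sim q-(Dq)/p+\cdots$, whose form does not depend on $\arg\nu$. Integration gives an expansion of $F$. It must be (\ref{Deb}), since that is the known expansion for $\nu>0$.

\emph{Step 2: reduction to a function analytic in $w$.} In cases (i) and (ii) respectively put
\[
\cE=\frac{\Gamma(a)}{\Gamma(\nu+1)}\left(\frac Xw\right)^be^{-X}F,\qquad
\cE=-\frac{\Gamma(-\nu)}{\Gamma(1-a)}\left(-\frac Xw\right)^be^{-X}F,
\]
with principal powers. Insert (\ref{Deb}) and Stirling's formula. The exponents cancel by (\ref{X}), leaving $\cE\sim(ap)^{-1/2}\Gamma^*(a)\mathcal D(p)$. The function
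\[
\cG^*=U_0-\cE X^{-b}e^X\gamma(b,X)
\]
is single-valued and analytic for $|w|\le c|\nu|^2$. In case (i) $\cG=\cG^*$. In case (ii), (\ref{S}) gives
\[
\cG-\cG^*=\frac{\Gamma(a)J_{-\nu}(x)}{(x/2)^{\mu+1}\sin(\pi\nu)}\{\Gamma(b)\sin(\pi b)-\sin(\pi a)\cos(\pi\nu)\Gamma(b,X)\}.
\]
Estimate the two terms by Stirling's formula and the power series of $J_{-\nu}(x)$ and $\gamma(b,X)$. The powers of $|\nu|$ with unbounded exponents cancel, and each term is
\[
\cO\big(e^{C|\nu|}|w/\nu^2|^{-\Re a-|b|}\big).
\]
For small $\delta$ we have $-\Re a-|b|\ge|\nu|/4$. So both terms are $\cO(e^{-|\nu|})$ for $|w|\le r|\nu|^2$, if $r$ is small and fixed. With $j=1$ in case (i) and $j=2$ in case (ii), we conclude that in this disk
\begin{equation}\label{Gstar}
\cG^*=\cG+\cO(e^{-|\nu|})=U_j+\cE X^{-b}e^X\Gamma(b,X)+\cO(e^{-|\nu|}).
\end{equation}

\emph{Step 3: the circle $|w|=r|\nu|^2$.} Take $\delta$ much smaller than $r$. Then (\ref{nonres}) holds on the circle with a constant depending on $r$. Let $\sigma$ be the greatest negative zero of $Q$. The corresponding $A/\nu$ and $-B/(r|\nu|)$ are both close to $1$. Choose the branch of $x$ so that $|\vartheta|\le\pi$. Then $|\arg X|\le\frac54\pi$.

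In case (ii) the selection rule, applied with $a$ and $b$ interchanged, gives $U_2$. So $U_2\sim\sum G_n$.

In case (i) we claim that the rays $\arg s=\pm\pi/3$ form a descent path for $j=1$. The cuts are correctly placed, and $|A+s|\ge c|\nu|$ on the rays. Also
\[
\frac{d^2\Re\Phi}{d|s|^2}=\frac{\Re(e^{\pm2\pi i/3}\bar B)+\frac12|s|}{|B+s|^2}+\Re\frac{e^{\pm2\pi i/3}}{A+s}\ge\frac c{|B|+|s|}-\frac C{|\nu|}.
\]
This is positive for $|s|\le c_2|\nu|$, with $c_2$ independent of $r$. For $|s|\ge c_2|\nu|$ we have $|R|\ge c/r$ while $\arg R$ is bounded, so the first derivative is positive when $r$ is small. This proves the claim. The proof of Theorem \ref{thm:el} used the choice of $j$ only to meet the hypotheses of Lemma \ref{lem:bound}, and these hold here. So $U_1\sim\sum G_n$.

Next,
\[
X^{-b}e^X\Gamma(b,X)=\int_0^\infty e^{-Xt}(1+t)^{b-1}dt,
\]
where we integrate along $\arg t=-\frac23\arg X$. Since $b/X$ is small, integration by parts gives the uniform expansion $\sum V_k$. By (\ref{Gstar}), $\cG^*$ has the expansion (\ref{Ggam}) on the whole circle.

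\emph{Step 4: the interior.} We argue as in \cite[Thm.~3.1]{D}. For $k\ge0$ the integral of $w^k\cG^*$ around the circle vanishes. Letting $(a,b)\to\infty$ along a ray, we see that the integral of $w^k\cG_n$ vanishes for each $n$. This holds first for nonreal $a,b,\nu$, and then in general by continuity. Each $\cG_n$ is meromorphic in the disk, with $w=ab$ as its only possible pole. So it is analytic. The maximum principle, applied to $\cG^*-\sum_{n<N}\cG_n$, completes the proof.
\end{proof}

We can now assemble the four expansions.

\begin{theorem}\label{thm:all}
There are constants $\Lambda_0$, $\delta_0>0$ and $C_1,C_2,\dots$, and a finite set of centres, with the following property. Let $\mu,\nu\in\mathbb C$ and $x\ne0$ be arbitrary, subject only to $\Lambda\ge\Lambda_0$. After replacing $\nu$ by $\pm\nu$ and $x$ by a suitable $xe^{k\pi i}$, at least one of the following applies: Theorem \ref{thm:el} with $\delta=\delta_0$, Theorem \ref{thm:erf} at one of these centres, Theorem \ref{thm:Sc}, or Theorem \ref{thm:gam}.

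Keep $N$ terms of $\sum G_n$ in the first case, and of $\sum\cG_n$ in the others. Then the connection formulas (\ref{S})--(\ref{S2}) give $S_{\mu,\nu}(x)$ with an error of modulus at most
\[
C_N|x^{\mu+1}|\Lambda^{-N-2}.
\]
The same is true of $s_{\mu,\nu}(x)$, $S^{(1)}_{\mu,\nu}(x)$ and $S^{(2)}_{\mu,\nu}(x)$ wherever they are defined.
\end{theorem}

\begin{proof}
The set of $(a,b,w)$ with $\Lambda=1$, $\Re\nu\ge0$ and $w=ab$ is compact. Each of its points has a neighbourhood covered by Theorem \ref{thm:gam} if $ab=0$, by Theorem \ref{thm:Sc} if $a+b=0$, and by Theorem \ref{thm:erf} otherwise. Choose a finite subcover. On the rest of the set $\Lambda=1$, $\Re\nu\geq0$ we have $|ab-w|\ge\delta_0$ for some $\delta_0>0$. The connection formulas are exact, so the error is the same for all the solutions $U_j(a,b,xe^{k\pi i})$.
\end{proof}

\section{Anger--Weber and Struve functions}\label{sec6}

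From \cite[Sect.~4]{D} and \cite[Sect.~11.10]{DLMF} we have
\begin{gather*}
\mathbf A_{\pm\nu}(x)=\frac1\pi\{S_{0,\nu}(x)\mp\nu S_{-1,\nu}(x)\},\qquad
\mathbf J_\nu(x)=J_\nu(x)+\sin(\pi\nu)\mathbf A_\nu(x),\\
\mathbf E_\nu(x)=-Y_\nu(x)-\cos(\pi\nu)\mathbf A_\nu(x)-\mathbf A_{-\nu}(x).
\end{gather*}
Here $\mu$ is bounded, so only Theorems \ref{thm:el} and \ref{thm:Sc} are needed. They give uniform expansions of these functions as $|\nu|+|x|\to\infty$, with the phases of $\nu$ and $x$ independent.

The Struve functions $\mathbf H_\nu(x)$ and $\mathbf K_\nu(x)$ are $s_{\nu,\nu}(x)$ and $S_{\nu,\nu}(x)$ divided by $2^{\nu-1}\sqrt\pi\,\Gamma(\nu+\frac12)$. They are thus the case $b=\frac12$ of our results, and no reduction to bounded $\mu$ is needed. For $|x|\ge\delta|\nu|$ Theorem \ref{thm:el} applies. Its selection rule provides a valid form of the expansion for all complex $\nu$ and $x$, without tracing the transition curves of \cite{Paris}.

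For $|x|\le\delta|\nu|$ Theorem \ref{thm:gam} applies. In particular, for $|\arg\nu|\le\frac35\pi$ formula (\ref{g0}) becomes
\begin{equation}\label{Struve}
\mathbf H_\nu(x)=\frac2{\sqrt\pi}J_\nu(x)\int_0^{\sqrt{-X}}e^{t^2}dt+\frac{(x/2)^{\nu+1}}{\sqrt\pi\,\Gamma(\nu+\frac12)}\,\cG ,
\end{equation}
where $\sqrt{-X}$ is the root close to $x/(2\sqrt\nu)$, and $\cG$ has the expansion (\ref{Ggam}). This holds uniformly down to $x=0$, and shows a transition when $x$ is of order $\nu^{1/2}$. It should be used in place of the small $z$ expansion of $\mathbf H_\nu(\nu z)$ at the end of Section 5 of the arXiv version of \cite{D}. The leading term $2z^{\nu+1}/\{\pi\nu(z^2-1)\}$ of that expansion is negative for small positive $z$, whereas the function is positive.

\begin{thebibliography}{99}

\bibitem{Al} N. I. Aleksandrova, \emph{Asymptotic formulae for the Lommel and Bessel functions and their derivatives}, arXiv:1410.4102.

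\bibitem{Bl} N. Bleistein, \emph{Uniform asymptotic expansions of integrals with many nearby stationary points and algebraic singularities}, J. Math. Mech., 17 (1967), pp.~533--559.

\bibitem{CFU} C. Chester, B. Friedman and F. Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc., 53 (1957), pp.~599--611.

\bibitem{D2} T. M. Dunster, \emph{Asymptotic solutions of inhomogeneous differential equations having a turning point}, arXiv:2005.08152.

\bibitem{D} T. M. Dunster, \emph{Uniform asymptotic expansions for Lommel, Anger-Weber and Struve functions}, arXiv:2104.01700.

\bibitem{LF} L. Levey and L. B. Felsen, \emph{On incomplete Airy functions and their application to diffraction problems}, Radio Sci., 4 (1969), pp.~959--969.

\bibitem{Lev} N. Levinson, \emph{Transformation of an analytic function of several variables to a canonical form}, Duke Math. J., 28 (1961), pp.~345--353.

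\bibitem{N3} G. Nemes, \emph{The resurgence properties of the large order asymptotics of the Anger--Weber function I, II}, J. Class. Anal., 4 (2014); Part II is arXiv:1312.2765.

\bibitem{N1} G. Nemes, \emph{On the large argument asymptotics of the Lommel function via Stieltjes transforms}, Asymptot. Anal., 91 (2015), pp.~265--281.

\bibitem{N2} G. Nemes, \emph{Error bounds for the large-argument asymptotic expansions of the Lommel and allied functions}, arXiv:1707.08175.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov/.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, A K Peters, Wellesley, MA, 1997.

\bibitem{Paris} R. B. Paris, \emph{The asymptotics of the Struve function $\mathbf H_\nu(z)$ for large complex order and argument}, arXiv:1510.05110.

\bibitem{Temme} N. M. Temme, \emph{Laplace type integrals: transformation to standard form and uniform asymptotic expansions}, Quart. Appl. Math., 43 (1985), pp.~103--123.

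\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
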